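\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\cel}{\operatorname{cel}}
\newcommand{\diag}{\operatorname{diag}}

\title[Real rank zero and unitary cocycles]{Real rank zero and unitary
cocycles of minimal homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h$ be a minimal homeomorphism of an arbitrary infinite compact metric
space $X,$ and let $A = C^* (\Z, X, h).$
We give a dynamical condition which is necessary and sufficient for $A$
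to have real rank zero: every null homotopic unitary cocycle can be
approximated, after enlarging the matrix size to some $n,$ by a coboundary
with an error which is arbitrarily small compared with $1/n.$
No restriction is placed on the dimension of $X$ or on the mean dimension
of $h.$

For scalar cocycles, the condition says that $K_0 (A)$ has dense image in
$\Aff (T (A)).$ This is the criterion of Lin and Phillips for finite
dimensional $X.$ We show that the scalar condition is not enough in general,
by constructing a minimal homeomorphism for which the image is dense but
$A$ has real rank one.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{minimal system} we mean a pair $(X, h)$ in which $X$ is an
infinite compact metric space and $h$ is a minimal homeomorphism of $X.$
We write $A_X$ for $C^* (\Z, X, h).$
We say that the system satisfies the \emph{dense range condition} if the
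pairing $\rho \colon K_0 (A_X) \to \Aff (T (A_X))$ has dense range.
This condition is necessary for real rank zero
(Proposition~1.10(a) of~\cite{Ph}).
Lin and Phillips~\cite{LP} proved that it is sufficient when $X$ is finite
dimensional, and that it then even implies tracial rank zero.

Much has been learned since about the role of dimension.
The algebra $A_X$ absorbs the Jiang-Su algebra when $X$ is finite
dimensional~\cite{TW}, and more generally when $h$ has mean dimension
zero~\cite{EN}.
By~\cite{Ro}, the dense range condition still characterizes real rank zero
in this case.
In positive mean dimension, comparison can fail~\cite{GK}, and according to
the recent preprint~\cite{OA} (see also~\cite{EN2}) it always does.
So tracial rank zero is excluded there, and classification theory gives no
information. The stable rank is nevertheless always one~\cite{AL}, so that
the real rank is zero or one~\cite{BP}.
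An, Gong, and Liu~\cite{AGL} have shown that real rank zero can occur
together with perforation in $K_0.$ They prove that a minimal system with
an odometer factor has a minimal extension, by infinitely many unitary
groups, whose crossed product has real rank zero.
This leaves the problem of deciding, for a given minimal system, which of
the two values the real rank takes.

We solve this problem here.
The answer is in terms of \emph{cocycles}, that is, continuous functions
$c \colon X \to U (r).$
A \emph{coboundary} is a cocycle of the form $(g \circ h) g^*.$

\begin{dfn}\label{DCAP}
A minimal system $(X, h)$ has the \emph{coboundary approximation property}
if for every $r,$ every null homotopic $c \in C (X, U (r)),$ and every
$\ep > 0,$ there are $n \geq r$ and $g \in C (X, U (n))$ such that
\[
\| (c \oplus 1_{n - r}) - (g \circ h) g^* \| < \frac{\ep}{n}.
\]
\end{dfn}

Our main result (Theorem~\ref{TM}) is that \emph{$A_X$ has real rank zero
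if and only if $(X, h)$ has the coboundary approximation property.}
Taking determinants in Definition~\ref{DCAP} gives the dense range
condition. When $X$ is finite dimensional, the determinant is the only
obstruction (Proposition~\ref{FinDim}), and we obtain a different proof of
the real rank statement in~\cite{LP}.
In general it is not. In Theorem~\ref{TEx} we construct \emph{a minimal
system which satisfies the dense range condition, but whose crossed product
has real rank one.}
The obstruction is carried by a cocycle with values in $SU (2).$

The method needs neither comparison theory nor a direct limit decomposition.
It is, however, limited to the real rank and to actions of $\Z.$
It does not classify the crossed products in positive mean dimension.

We outline the proof.
The dense range condition gives cross sections of the suspension flow with
arbitrarily long return time $N.$ Both sides of the equivalence pass to
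such a section, and an estimate by a universal constant on the section
becomes an estimate of order $1 / N$ on $X.$ So only bounds are needed.
If $A_X$ has real rank zero, then a null homotopic cocycle, regarded as a
unitary over $A_X,$ is close to a single exponential. We cut this exponential
at the returns to a section. The defects created at the two ends of an
orbit segment form the required coboundary.
In the other direction, the coboundary approximation property bounds the
exponential length, over the crossed product, of null homotopic cocycles.
We apply this to the scattering matrix of a selfadjoint element along an
orbit segment. The outcome is that the element can be made invertible by
adjoining a number of rows and columns which does not depend on the length
of the segment.

The use of scattering matrices and selfadjoint completions is taken from
Section~3 of~\cite{AGL}, where the system is enlarged so as to make one
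scattering matrix close to a coboundary.
The construction of cross sections goes back to Schwartzman~\cite{Sc}.
Cutting a local evolution into two block diagonal layers is familiar from
the study of spin chains~\cite{Os}, and the opening of spectral gaps by
perturbation of cocycles from~\cite{ABD}.
The Chern class argument in our example descends from~\cite{Vi}
and~\cite{GK}.

Section~\ref{Sec:Coc} treats cocycles and cross sections, and
Section~\ref{Sec:Link} compares the C*-algebras of the different sections.
The necessity of our condition is proved in Section~\ref{Sec:Nec}, and its
sufficiency in Section~\ref{Sec:Suf}. The examples are in
Section~\ref{Sec:Ex}.

We let $u \in A_X$ be the standard unitary, so that
$u f u^* = f \circ h^{-1}.$
An element of $M_r (A_X)$ has \emph{width at most $R$} if it has the form
$\sum_{|j| \leq R} u^j f_j$ with $f_j \in C (X, M_r).$
Two cocycles $c, c' \in C (X, U (r))$ are \emph{cohomologous} if
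$c' = (g \circ h)^* c g$ for some $g \in C (X, U (r)).$
For a projection $p,$ we write $k \cdot p$ for the direct sum of $k$ copies
of $p.$ We recall from~\cite{BP} that real rank zero passes to matrix algebras
and corners.

\section{Cocycles and cross sections}\label{Sec:Coc}

For unitaries $v$ and $w$ in a unital C*-algebra $D,$ let
$\ell (v, w) \in [0, \infty]$ be the infimum of the lengths of unitary paths
from $v$ to $w.$ This metric is invariant under left and right
multiplication. The exponential length of $v$ is $\cel (v) = \ell (v, 1).$
We have $\| v - w \| \leq \ell (v, w),$ and
$\ell (v, w) \leq \frac{\pi}{2} \| v - w \|$ if $\| v - w \| < 2.$
The exponential length of a cocycle with values in $U (n)$ is taken in
$C (X, M_n),$ unless another algebra is specified.

\begin{lem}\label{Len}
Let $v, w, v_0, \ldots, v_{N - 1}$ be unitaries in $D.$
\begin{itemize}
\item[(1)]
In $M_2 (D),$ both $v w \oplus 1$ and $w v \oplus 1$ are at $\ell$-distance
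at most $\pi$ from $v \oplus w.$ In particular,
$\ell (w v w^* \oplus 1, \, v \oplus 1) \leq 2 \pi.$
\item[(2)]
In $M_{2 N} (D),$ we have
\[
\ell \big( \diag (v_0, \ldots, v_{N - 1}) \oplus 1_N, \,
   (v_{N - 1} \cdots v_0) \oplus 1_{2 N - 1} \big) \leq 4 \pi.
\]
\item[(3)]
If $c, c' \in C (X, U (r))$ are cohomologous, then
$\ell (c \oplus 1_r, \, c' \oplus 1_r) \leq 2 \pi$ in $M_{2 r} (A_X).$
\end{itemize}
\end{lem}

\begin{proof}
For~(1), conjugate $w \oplus 1$ by the rotations through angles in
$[0, \pi / 2],$ and multiply on either side by $v \oplus 1.$
For~(2), let $s \in M_N$ be the cyclic shift. Then
$s \cdot \diag (v_0, \ldots, v_{N - 1})$ is unitarily equivalent to
$s \cdot \diag (v_{N - 1} \cdots v_0, 1, \ldots, 1).$
Use $\cel (s) \leq \pi$ twice and~(1) once.
For~(3), note that $u c' = g^* (u c) g,$ and use~(1).
\end{proof}

\begin{ntn}\label{Kappa}
For $c \in C (X, U (r)),$ let $\kappa (c)$ be the infimum of the numbers
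$n \cdot \cel (c'),$ taken over all $n \geq r$ and all
$c' \in C (X, U (n))$ which are cohomologous to $c \oplus 1_{n - r}.$
The coboundary approximation property says exactly that $\kappa (c) = 0$ for
all null homotopic $c.$
\end{ntn}

\begin{lem}\label{Dense}
A minimal system satisfies the dense range condition if and only if
$e^{2 \pi i f}$ is a uniform limit of scalar coboundaries for every
$f \in C (X, \R).$
In particular, the coboundary approximation property implies the dense range
condition.
\end{lem}

\begin{proof}
Identify $T (A_X)$ with the set of invariant probability measures.
The range of $\rho$ consists of the functions $\mu \mapsto \int f \, d \mu$
for which $f \in C (X, \R)$ and $e^{2 \pi i f}$ is a coboundary.
This is Connes' formula for the dual trace~\cite{Cn}, applied to the
suspension flow; for connected $X,$ see also~\cite{Ex}.
The functions $\mu \mapsto \int f \, d \mu,$ with $f \in C (X, \R)$
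arbitrary, are dense in $\Aff (T (A_X)).$
If $| \int f \, d \mu | < \ep$ for all invariant $\mu,$ then some Birkhoff
average of $f$ has norm less than $\ep,$ and this average differs from $f$ by
a function $b \circ h - b$ with $b \in C (X, \R).$
The equivalence follows.
For the last statement, take determinants and use
$| \det (v) - \det (w) | \leq n \| v - w \|$ for $v, w \in U (n).$
\end{proof}

\begin{ntn}\label{Subdiv}
Suppose that $(X, h)$ satisfies the dense range condition, and let $N \geq 1.$
By Lemma~\ref{Dense}, applied to the constant $7 / (2 N),$ there are
continuous functions $\zeta \colon X \to \T$ and $f \colon X \to (3, 4)$
with $\zeta \circ h = e^{2 \pi i f / N} \zeta.$
Let $M \supset X$ be the suspension with roof function $f.$
We write the flow as $(m, t) \mapsto m + t,$ so that $x + f (x) = h (x)$ for
$x \in X.$ This flow is free and minimal.
Extend $\zeta$ to $M$ by $\zeta (x + t) = e^{2 \pi i t / N} \zeta (x),$ and set
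\[
Z = \zeta^{-1} (\{ 1 \}) \quad \text{and} \quad
Y = \bigcup_{j = 0}^{N - 1} (Z + j).
\]
These are cross sections with constant return times $N$ and $1.$
Their return maps $h_Z$ and $h_Y$ make them minimal systems.
The \emph{levels} $Z + j,$ for $0 \leq j < N,$ form a clopen partition of $Y,$
which gives an identification $A_Y = M_N (A_Z).$
We call $(Y, Z)$ a \emph{subdivision of height $N$} of $(X, h).$

A \emph{flow cocycle} is a continuous map $\Phi \colon M \times \R \to U (r)$
with $\Phi (m, s + t) = \Phi (m + s, t) \Phi (m, s).$
For $\Sigma \in \{ X, Y, Z \},$ define $\Phi^{\Sigma} \in C (\Sigma, U (r))$ by
$\Phi^{\Sigma} (p) = \Phi (p, t),$ where $t$ is the first return time of $p$
to $\Sigma.$
This cocycle is null homotopic. Conversely, every null homotopic cocycle on
$\Sigma$ has this form, since one can run through a null homotopy between
successive returns.
\end{ntn}

\begin{lem}\label{Transfer}
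Let $\Sigma, \Sigma' \in \{ X, Y, Z \}.$
Suppose that the return time of $\Sigma$ is at most $\alpha$ and that of
$\Sigma'$ is at least $\beta.$
If $\Phi^{\Sigma'} \oplus 1_{n - r}$ is cohomologous to a cocycle of
exponential length less than $L,$ then $\Phi^{\Sigma} \oplus 1_{n - r}$ is
cohomologous to a cocycle of exponential length at most $\alpha L / \beta.$
In particular,
$\kappa (\Phi^{\Sigma}) \leq (\alpha / \beta) \kappa (\Phi^{\Sigma'}).$
\end{lem}

\begin{proof}
We may assume $n = r.$ Choose $g \in C (\Sigma', U (n))$ and an $L$-Lipschitz
unitary path $(e_s)_{s \in [0, 1]}$ from $1$ to
$(g \circ h_{\Sigma'})^* \Phi^{\Sigma'} g.$
For $p \in \Sigma'$ with return time $t_p,$ set
\[
g (p + t) = \Phi (p, t) g (p) e_{t / t_p} (p)^*
\quad \text{for } 0 \leq t \leq t_p.
\]
This extends $g$ continuously to $M.$
The flow cocycle $\Psi (m, t) = g (m + t)^* \Phi (m, t) g (m)$ is
$(L / \beta)$-Lipschitz in $t.$
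So $\cel (\Psi^{\Sigma}) \leq \alpha L / \beta,$ and $\Psi^{\Sigma}$ is
cohomologous to $\Phi^{\Sigma}.$
\end{proof}

\begin{cor}\label{Perm}
If $(X, h)$ has the coboundary approximation property, then so does
$(Z, h_Z),$ for every subdivision $(Y, Z).$
\end{cor}

\section{The C*-algebras of the cross sections}\label{Sec:Link}

Throughout this section, $(X, h)$ satisfies the dense range condition.
Let $(Y, Z)$ be a subdivision, and let $P$ be the abstract disjoint union of
$X$ and $Y.$
For $p, q \in P$ on the same flow line, let $p - q$ be the unique $t \in \R$
with $p = q + t$ in $M.$ The set of such pairs, with the topology given by the
embedding $(p, q) \mapsto (p, q, p - q) \in P \times P \times \R,$ is an
\'etale equivalence relation.
Its reduced C*-algebra contains projections $1_X,$ $1_Y,$ and $1_Z,$ and the
corresponding corners are $A_X,$ $A_Y,$ and $A_Z.$
We work in matrices over this algebra. Continuous compactly supported kernels
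define elements of it, and they multiply as matrices along each flow line.

\begin{lem}\label{Small}
\mbox{}
\begin{itemize}
\item[(1)]
For every subdivision, $1_Y$ is equivalent to a subprojection of $9 \cdot 1_X.$
\item[(2)]
Let $b \in A_X$ be positive and nonzero, and let $k \geq 1.$
For every subdivision of sufficiently large height, $k \cdot 1_Z$ is equivalent
to a projection in $\overline{b A_X b}.$
\end{itemize}
\end{lem}

\begin{proof}
Set $\psi (t) = \max (0, \frac{1}{2} - | t |).$
In each case we give a kernel $B$ whose columns are nonzero and have disjoint
supports. Then $B^* B$ is a strictly positive continuous function, and
$B (B^* B)^{-1/2}$ is an isometry.

For~(1), take $B ((x, j), y) = \psi (y - x - j / 2)$ for $x \in X,$
$0 \leq j \leq 8,$ and $y \in Y.$
The columns have the required properties because consecutive points of $Y$ are
at distance $1$ and consecutive points of $X$ are at distance less than $4.$

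For~(2), Lemma~3.2 of~\cite{RS} provides a nonzero positive $g \in C (X)$ which
is Cuntz subequivalent to $b.$ Choose $R$ so that $g$ is nonzero somewhere on
every set of $R$ consecutive points of an orbit of $h.$
Set $\lambda = 4 (R + 1),$ and assume $N \geq k \lambda.$ Take
\[
B (x, (p, j)) = g (x) \psi \big( \lambda^{-1} (x - p) - j \big)
\]
for $x \in X,$ $p \in Z,$ and $1 \leq j \leq k.$
The range projection of the resulting isometry lies in $\overline{g A_X g},$
and is therefore equivalent to a projection in $\overline{b A_X b}.$
\end{proof}

\begin{ntn}\label{VNtn}
For $y \in Y$ and $x \in X,$ set $V (y, x) = \cos (\pi (y - x) / 2)$ if
$| y - x | \leq 1,$ and $V (y, x) = 0$ otherwise. Then $V^* V = 1_X.$
We use the same letter for $V \otimes 1_r,$ and we define
$\theta \colon M_r (A_X) \to M_r (A_Y)$ by
\[
\theta (a) = V a V^* + 1 - V V^*.
\]
If $a$ has width at most $R,$ then $V a V^*$ and $\theta (a)$ have width at most
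$4 R + 2,$ whatever the height of the subdivision.
\end{ntn}

\begin{lem}\label{Cross}
Let $c \in C (X, U (r))$ be null homotopic, and let $(Y, Z)$ be a subdivision.
Then there are a flow cocycle $\Phi$ with $\Phi^X = c$ and a smooth unitary path
$(H_{\tau})_{\tau \in [0, 1]}$ in $M_r (A_Y)$ from $\Phi^Y$ to $\theta (c),$
such that $H_{\tau}' H_{\tau}^*$ has norm at most $\pi$ and width at most $1.$
\end{lem}

\begin{proof}
Let $(c_t)_{t \in [0, 1]}$ be a homotopy from $1$ to $c.$ Let $\Phi$ be
determined by $\Phi (x, t) = c_{\min (t, 1)} (x)$ for $x \in X$ and
$0 \leq t \leq f (x).$

Given $x \in X,$ write $x = y + s$ with $y \in Y$ and $s \in [0, 1].$
The values of $\Phi^Y$ at $y$ and at $y + 1$ are $v = c_{1 - s} (x)$ and
$w = c (x) v^*.$
The pairs $\{ y, y + 1 \}$ belonging to different $x$ are disjoint, and both
$\Phi^Y$ and $\theta (c)$ are the identity outside these pairs.
In the plane with basis $\delta_y, \delta_{y + 1},$ let $e (\alpha)$ be the
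projection on $\cos (\alpha) \delta_y + \sin (\alpha) \delta_{y + 1}.$
On this plane, tensored with $\C^r,$ define
\[
H_{\tau} = \big( 1 + e (\beta_{\tau}) \otimes (w - 1) \big)
           \big( 1 + e (\alpha_{\tau}) \otimes (v - 1) \big),
\]
where $\alpha_{\tau} = \frac{\pi}{2} \tau s$ and
$\beta_{\tau} = \frac{\pi}{2} (1 - \tau + \tau s).$
Let $H_{\tau}$ be the identity elsewhere.

If $s = 0$ then $w = 1,$ and if $s = 1$ then $v = 1.$
In both cases $H_{\tau}$ acts as $c (x)$ at the point of $Y$ which coincides
with $x,$ and as the identity at the other point of the pair.
So $H_{\tau}$ is a well defined continuous kernel.
Clearly $H_0 = \Phi^Y.$ On each pair,
$H_1 = 1 + e (\pi s / 2) \otimes (c (x) - 1),$ whence $H_1 = \theta (c).$
Finally,
$\| H_{\tau}' \| \leq 2 | \alpha_{\tau}' | + 2 | \beta_{\tau}' | = \pi.$
\end{proof}

\section{Approximation of cocycles by coboundaries}\label{Sec:Nec}

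The following lemma produces the coboundary. It is essential that the constant
$C_0$ does not depend on $R.$

\begin{lem}\label{Split}
Set $\eta = \frac{1}{20}.$ There is a universal constant $C_0$ such that for every
$R \geq 1,$ the following holds for all sufficiently large even $N.$
Let $(Y, Z)$ be a subdivision of height $N,$ and let $\Phi$ be a flow cocycle with
values in $U (r).$
Let $(a_t)_{t \in [0, 2]}$ be a piecewise continuous path of selfadjoint elements
of $M_r (A_Y)$ of norm at most $4$ and width at most $R.$
Suppose that the solution of $v_t' = i a_t v_t$ with $v_0 = 1$ satisfies
$\| v_2 - \Phi^Y \| < \eta.$
Then $\kappa (\Phi^Z) \leq C_0 r N.$
\end{lem}

\begin{proof}
Let $D \subset M_r (A_Y)$ consist of the kernels which are block diagonal for the
blocks $\{ p, \ldots, p + N - 1 \},$ with $p \in Z.$
Define $D'$ in the same way, using the blocks
$\{ p - N / 2, \ldots, p + N / 2 - 1 \}.$
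Each of these algebras is a copy of $C (Z, M_{r N}).$
Let $E \colon M_{r N} (A_Z) \to D$ be the canonical conditional expectation.
Let $q,$ $e,$ and $e'$ be the characteristic functions of the lowest $N / 2$
levels, the lowest $R$ levels, and the highest $R$ levels.

Assume $N \geq 2 R.$ Then $a_t = E (a_t) + b_t + b_t^*,$ where $b_t$ is the part of
$a_t$ which takes each block of $D$ to the next one.
We have $\| b_t \| \leq 4$ and $b_t = e b_t e'.$
Let $w_t \in D$ solve $w_t' = i E (a_t) w_t$ with $w_0 = 1.$
Then $\cel (w_2) \leq 8$ in $D.$ The path $z_t = w_t^* v_t$ satisfies
\[
z_t' = i w_t^* (b_t + b_t^*) w_t z_t.
\]
In the expansion of $w_t$ as a series of iterated integrals, the term of order
$m$ lies in $D,$ has width at most $m R,$ and has norm at most $8^m / m!.$
So $\| (1 - q) w_t^* e \|$ and $\| e' w_t q \|$ are bounded by the sum of
$8^m / m!$ over all $m$ with $(m + 1) R > N / 2.$
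If $N$ is large enough, depending only on $R,$ the element
$d_t = q w_t^* b_t w_t (1 - q)$ therefore satisfies
$\| d_t - w_t^* b_t w_t \| \leq \eta.$

Now $d_t$ takes the upper half of each block of $D$ to the lower half of the
next, so $d_t \in D'.$
Let $y_t \in D'$ solve $y_t' = i (d_t + d_t^*) y_t$ with $y_0 = 1.$
Then $\cel (y_2) \leq 16$ in $D',$ and $\| y_2 - z_2 \| \leq 4 \eta.$ Hence
\[
\| y_2 - w_2^* \Phi^Y \| < 5 \eta.
\]
Since $w_2^* \Phi^Y \in D,$ the same estimate holds with
$E (y_2) \in D \cap D'$ in place of $y_2.$
Let $\gamma \in D \cap D'$ be the unitary part of $E (y_2).$ Then
\[
\| \gamma - w_2^* \Phi^Y \| < 10 \eta < 1
\quad \text{and} \quad
\| \gamma - y_2 \| < 15 \eta < 1.
\]
Thus $\ell (\Phi^Y, \gamma) \leq 10$ in $D$ and $\cel (\gamma) \leq 18$ in $D'.$

For $p \in Z,$ let $\gamma_- (p)$ be the block of $\gamma$ on
$\{ p - N / 2, \ldots, p - 1 \},$ and let $\gamma_+ (p)$ be its block on
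$\{ p, \ldots, p + N / 2 - 1 \}.$
As an element of $D',$ the unitary $\gamma$ is $\gamma_- \oplus \gamma_+.$
As an element of $D,$ it is $\gamma_+ \oplus (\gamma_- \circ h_Z),$ while
$\Phi^Y$ is a diagonal matrix whose entries have ordered product $\Phi^Z.$
Regard all these as unitaries in $C (Z, M_{2 r N})$ by adding identity summands,
and write $\approx$ when the $\ell$-distance is at most a universal constant.
Lemma~\ref{Len}(1) gives $\gamma_- \gamma_+ \approx 1.$
Lemma~\ref{Len}(2) and~(1) then give
\[
\Phi^Z \approx \Phi^Y \approx \gamma_+ \oplus (\gamma_- \circ h_Z)
  \approx (\gamma_- \circ h_Z) \gamma_+
  \approx (\gamma_- \circ h_Z) \gamma_-^*.
\]
So $(\gamma_- \circ h_Z)^* \Phi^Z \gamma_- \approx 1$ in $C (Z, M_{2 r N}),$
as required.
\end{proof}

\begin{thm}\label{TNec}
If $A_X$ has real rank zero, then $(X, h)$ has the coboundary approximation
property.
\end{thm}

\begin{proof}
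The dense range condition holds, so subdivisions of every height exist.
Let $c \in C (X, U (r))$ be null homotopic. We first claim that
\begin{equation}\label{Eq:Bd}
\kappa (c) \leq 4 C_0 r.
\end{equation}
In a unital C*-algebra with real rank zero, the unitaries with finite spectrum
are dense in the identity component of the unitary group~\cite{Ln}.
So there is a selfadjoint $a \in M_r (A_X),$ of some finite width $R,$ with
$\| a \| \leq 4$ and $\| e^{i a} - c \| < \eta.$
Choose $N$ as in Lemma~\ref{Split} for the width $4 R + 2.$
Take a subdivision of height $N,$ and let $\Phi$ and $H_{\tau}$ be as in
Lemma~\ref{Cross}. Set
\[
v_t = \exp (i t V a V^*) \text{ for } t \in [0, 1]
\quad \text{and} \quad
v_t = H_{2 - t} H_1^* v_1 \text{ for } t \in [1, 2].
\]
Then $v_2 = \Phi^Y \theta (c)^* \theta (e^{i a}),$ and the hypotheses of
Lemma~\ref{Split} are satisfied. Thus $\kappa (\Phi^Z) \leq C_0 r N.$
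Lemma~\ref{Transfer} gives $\kappa (c) \leq (4 / N) \kappa (\Phi^Z),$
proving~(\ref{Eq:Bd}).

Now take a subdivision of arbitrary height $N,$ and write $c = \Phi^X.$
By Lemma~\ref{Small}(1), the algebra $A_Z$ is isomorphic to a corner of
$M_9 (A_X),$ so it has real rank zero.
We may therefore apply~(\ref{Eq:Bd}) to the system $(Z, h_Z).$ This gives
\[
\kappa (c) \leq \frac{4}{N} \kappa (\Phi^Z) \leq \frac{16 C_0 r}{N}.
\]
Since $N$ is arbitrary, $\kappa (c) = 0.$
\end{proof}

\section{The real rank of the crossed product}\label{Sec:Suf}

In this section we prove the converse of Theorem~\ref{TNec}.
The rate $1 / n$ in Definition~\ref{DCAP} enters in the first lemma. It allows us
to fit the $n$ dimensions needed for the coboundary along an orbit segment of
length $n.$

\begin{lem}\label{CelBd}
Suppose that $(X, h)$ has the coboundary approximation property, and let
$c \in C (X, U (r))$ be null homotopic.
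Then $\cel (c \oplus 1_{18 r}) < 24$ in $M_{19 r} (A_X).$
\end{lem}

\begin{proof}
Choose $n$ such that $c \oplus 1_{n - r}$ is cohomologous to a cocycle of
exponential length less than $1 / n.$
Take a subdivision of height $N = n,$ and let $\Phi$ be as in Lemma~\ref{Cross}.
By Lemma~\ref{Transfer}, the cocycle $\Phi^Z \oplus 1_{n - r}$ is cohomologous to
one of exponential length at most $\frac{1}{3}.$
We apply Lemma~\ref{Cross}, Lemma~\ref{Len}(2), and Lemma~\ref{Len}(3), in the
algebra $M_{2 r} (A_Y) = M_{2 r N} (A_Z).$ They give
\[
\cel (\theta (c) \oplus 1_r) \leq \pi + 4 \pi + 2 \pi + \tfrac{1}{3} < 24.
\]
Use Lemma~\ref{Small}(1) to identify $M_{2 r} (A_Y)$ with a corner of
$M_{18 r} (A_X).$ We obtain an isometry $J \in M_{18 r, r} (A_X)$ such that
$\cel (J c J^* + 1 - J J^*) < 24.$ The unitary
$\left( \begin{smallmatrix} 0 & J^* \\ J & 1 - J J^* \end{smallmatrix} \right)$
conjugates $1_r \oplus (J c J^* + 1 - J J^*)$ to $c \oplus 1_{18 r}.$
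\end{proof}

\begin{ntn}\label{Scat}
Let $D$ be a unital C*-algebra, and let $T \in M_m (D)$ be selfadjoint.
A \emph{completion of $T$ of size $k$} is an invertible selfadjoint element of
$M_{m + k} (D)$ with upper left corner $T.$
If there is one, then $T \oplus 0_k$ is a limit of invertible selfadjoint
elements, as one sees by scaling the new rows and columns.

Let $B \in M_{m, r} (D),$ and suppose that $\Lambda = T + i B B^*$ is invertible.
The \emph{scattering matrix} of $(T, B)$ is
\[
W (T, B) = 1 - 2 i B^* \Lambda^{-1} B \in M_r (D).
\]
It is unitary, because $G = B^* \Lambda^{-1} B$ satisfies
$G - G^* = - 2 i G^* G = - 2 i G G^*.$
\end{ntn}

The next lemma is a variant of Lemma~3.2 of~\cite{AGL}, in which the scattering
matrix is assumed to be close to a commutator. The product formula in its proof
is the classical one for operator colligations~\cite{Br}.

\begin{lem}\label{Cascade}
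In Notation~\ref{Scat}, suppose that $s \geq r$ and that
$\cel (W (T, B) \oplus 1_{s - r}) < 24$ in $M_s (D).$
Then $T$ has a completion of size $24 s.$
\end{lem}

\begin{proof}
Adding zero columns to $B,$ we may assume $s = r.$ We make three observations.

First, if $W (T, B) = 1,$ then $T$ is invertible. Indeed,
$T = \Lambda (1 - i \Lambda^{-1} B B^*)$ is invertible if and only if
$1 - i B^* \Lambda^{-1} B = \frac{1}{2} (1 + W (T, B))$ is.

Second, $W (T, 1) = (T - i) (T + i)^{-1}.$ So every unitary in $M_r (D)$ whose
spectrum omits $1$ is the scattering matrix of a pair with $m = r.$

Third, given pairs $(T_1, B_1)$ and $(T_2, B_2)$ with the same $r,$ set
\[
\Lambda_3 = \begin{pmatrix} \Lambda_1 & 0 \\
                  2 i B_2 B_1^* & \Lambda_2 \end{pmatrix}
\quad \text{and} \quad
B_3 = \begin{pmatrix} B_1 \\ B_2 \end{pmatrix}.
\]
Then $\Lambda_3$ is invertible and $\Lambda_3 - \Lambda_3^* = 2 i B_3 B_3^*.$
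So $T_3 = \Lambda_3 - i B_3 B_3^*$ is selfadjoint, and its upper left corner is
$T_1.$ Inverting the triangular matrix, we find that
$W (T_3, B_3) = W (T_2, B_2) W (T_1, B_1).$

Now $W (T, B)^*$ is a product of $24$ unitaries at distance less than $1$
from $1.$ Replace each of them by its negative. The product is unchanged, and the
spectra now omit $1.$
Applying the second and third observations $24$ times, we extend $(T, B)$ to a
pair with scattering matrix $1.$ The first observation finishes the proof.
\end{proof}

\begin{prp}\label{Band}
Suppose that $(X, h)$ has the coboundary approximation property.
Let $d \geq 1,$ let $(Y, Z)$ be a subdivision of height $N \geq 2 d,$ and let
$a \in A_Y = M_N (A_Z)$ be selfadjoint and of width at most $d - 1.$
Then $a \oplus 0_{457 d}$ is a limit of invertible selfadjoint elements of
$M_{N + 457 d} (A_Z).$
\end{prp}

\begin{proof}
Let $u$ be the standard unitary of $A_Y.$ It suffices to show, for each $\ep > 0,$
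that $a_{\ep} = a + \ep (u^d + u^{-d})$ has a completion of size $457 d.$

Let $T$ be the compression of $a_{\ep}$ to the levels $d, \ldots, N - 1.$
Since $a_{\ep}$ has width at most $d,$ we have $T \in C (Z, M_{N - d}).$
Moreover, $T_{j, j + d} = \ep,$ and $T_{j, l} = 0$ for $l > j + d.$
Let $B \colon \C^d \to \C^{N - d}$ be the inclusion of the first $d$ coordinates.

We claim that $T - \lambda + i B B^*$ is invertible for every $\lambda \in \R.$
Suppose that $\xi$ is in its kernel at some $p \in Z.$
Taking the imaginary part of the inner product with $\xi$ gives $B^* \xi = 0,$
and then $(T (p) - \lambda) \xi = 0.$
The first $d$ coordinates of $\xi$ vanish, and the rows of the last equation
show successively that the others do too. This proves the claim.

As $\lambda \to \infty,$ we have $W (T - \lambda, B) \to 1.$
So $W (T, B) \in C (Z, U (d))$ is null homotopic.
By Corollary~\ref{Perm}, we may apply Lemma~\ref{CelBd} to $(Z, h_Z).$
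Lemma~\ref{Cascade} then provides a completion $\widehat{T}$ of $T$ over $A_Z$ of
size $24 \cdot 19 d = 456 d.$
Write $a_{\ep} = \left( \begin{smallmatrix} T & y \\ y^* & z \end{smallmatrix} \right),$
and let $\widehat{y}$ be $y$ with $456 d$ zero rows added. The matrix
\[
\begin{pmatrix} \widehat{T} & \widehat{y} & 0 \\
  \widehat{y}^{\, *} & z & 1_d \\ 0 & 1_d & 0 \end{pmatrix}
\]
is selfadjoint and invertible. Up to a permutation of the coordinates, it is the
required completion.
\end{proof}

\begin{rmk}\label{Schur}
Let $p$ be a projection in a unital C*-algebra $D,$ set $q = 1 - p,$ and let
$y \in p D p.$
Suppose that $x \in D$ is selfadjoint and invertible, and that
$\| x - (y + q) \| \leq \delta \leq \frac{1}{2}.$
Then the Schur complement $p x p - p x q (q x q)^{-1} q x p$ is an invertible
selfadjoint element of $p D p$ within $2 \delta$ of $y.$
\end{rmk}

\begin{thm}\label{TM}
Let $h$ be a minimal homeomorphism of an infinite compact metric space $X.$
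Then $C^* (\Z, X, h)$ has real rank zero if and only if $(X, h)$ has the
coboundary approximation property. Otherwise, it has real rank one.
\end{thm}

\begin{proof}
The real rank is at most one, by~\cite{AL} and~\cite{BP}, and necessity is
Theorem~\ref{TNec}.
So assume the coboundary approximation property. By Lemma~\ref{Dense}, the results
of Section~\ref{Sec:Link} are available.

Let $a \in A_X$ be selfadjoint and not invertible, and let
$0 < \delta \leq \frac{1}{4}.$
Apply Lemma~\ref{Small}(2) to $(\delta - | a |)_+,$ obtaining a nonzero projection
$q \in A_X$ with $\| a q \| \leq \delta.$
Then $a_0 = (1 - q) a (1 - q)$ satisfies $\| a - a_0 \| \leq 2 \delta.$
Choose a selfadjoint $b \in A_X,$ of some finite width $R,$ with
$\| b - (a_0 + q) \| < \delta.$ Set $d = 4 R + 3$ and $k = 457 d.$
By Lemma~\ref{Small}(2) again, there is a subdivision of height $N \geq 2 d$ such
that $k \cdot 1_Z$ is equivalent to a subprojection of $q.$

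By Proposition~\ref{Band}, the element $\theta (b) \oplus 0$ is a limit of
invertible selfadjoint elements in the corner with unit $1_Y \oplus k \cdot 1_Z.$
Remark~\ref{Schur} lets us remove the summand $1 - V V^*$ of $\theta (b).$
So $b \oplus 0$ is such a limit in the corner with unit $1_X \oplus k \cdot 1_Z,$
and hence also in the corner of $M_2 (A_X)$ with unit $1 \oplus q.$
In the last corner there is thus an invertible selfadjoint element within
$2 \delta$ of $(a_0 + q) \oplus 0.$
Apply Remark~\ref{Schur} once more, to remove $q \oplus 0.$
We get an invertible selfadjoint element within $4 \delta$ of $a_0 \oplus 0$ in the
corner with unit $(1 - q) \oplus q.$
This corner is isomorphic to $A_X$ by an isomorphism which sends $a_0 \oplus 0$ to
$a_0.$ So $a$ is within $6 \delta$ of an invertible selfadjoint element.
\end{proof}

\section{Examples}\label{Sec:Ex}

We first explain why only scalar cocycles matter in finite dimension.
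The reason is the following consequence of a theorem of Calder and Siegel.

\begin{lem}\label{Width}
For all $m$ and $n$ there is a constant $L (m, n)$ such that whenever $Q$ is a
compact metric space with $\dim (Q) \leq m$ and $g \colon Q \to SU (n)$ is null
homotopic, then $\cel (g) < L (m, n)$ in $C (Q, M_n).$
\end{lem}

\begin{proof}
Since $Q$ is an inverse limit of finite complexes of dimension at most $m,$ we may
assume that it is such a complex.
By~\cite{CS}, two homotopic maps from $Q$ to a compact Riemannian manifold with
finite fundamental group are joined by a homotopy whose tracks have length bounded
in terms of $m$ and the manifold only.
Replace the tracks by broken geodesics, using one fine partition of $[0, 1],$ and
parametrize each proportionally to arc length. This gives a path in
$C (Q, SU (n))$ of bounded length.
\end{proof}

\begin{prp}\label{FinDim}
Suppose that $X$ is finite dimensional and that $(X, h)$ satisfies the dense range
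condition. Then every null homotopic $c \in C (X, U (r))$ is a uniform limit of
coboundaries in $C (X, U (r)).$ In particular, $A_X$ has real rank zero.
\end{prp}

\begin{proof}
Write $c = e^{2 \pi i f} c_1,$ with $f$ real and $c_1$ null homotopic in $SU (r).$
By Lemma~\ref{Dense}, it suffices to treat $c_1.$
Take a subdivision of height $N,$ and write $c_1 = \Phi^X,$ where $\Phi$ has values
in $SU (r).$ Since $\dim (Z) \leq \dim (X) + 1,$ Lemma~\ref{Width} bounds
$\cel (\Phi^Z)$ independently of $N.$
Now use Lemma~\ref{Transfer} and let $N \to \infty.$
\end{proof}

The base of our infinite dimensional example is a subshift of the kind introduced
by Lindenstrauss and Weiss~\cite{LW}.
Let $K$ be the unit ball of the space of selfadjoint $2 \times 2$ matrices with
trace zero. It is a ball of dimension three.

\begin{lem}\label{Shift}
There is a minimal subshift $X_0 \subset K^{\Z}$ with the following property.
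For every $N$ there are $F \subset \{ 0, \ldots, N - 1 \}$ with $| F | \geq N / 2,$
and $x \in X_0,$ such that $X_0$ contains every sequence which agrees with $x$
outside $F.$
\end{lem}

\begin{proof}
We construct integers $q_n,$ sets $P_n \subset \Z$ of density less than
$\frac{1}{2},$ and functions $\xi_n \colon P_n \to K,$ with $P_n$ and $\xi_n$ both
$q_n$-periodic.
Let $B_n \subset K^{\Z}$ be the set of extensions of $\xi_n,$ and let $\Omega_n$ be
the union of the shifts of $B_n.$ Start with $q_1 = 1$ and $P_1 = \varnothing.$

The set $B_n$ is a product over blocks of length $q_n.$ So we can form a finite
concatenation $w$ of allowed blocks such that every word of length $n$ in
$\Omega_n$ is within $1 / n,$ in each coordinate, of a subword of $w.$
Let $q_{n + 1}$ be a large multiple of $q_n,$ and extend $\xi_n$ by prescribing $w$
at the start of each period of length $q_{n + 1}.$
If $q_{n + 1}$ is large enough, the density stays below $\frac{1}{2}.$

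The intersection $X_0$ of the decreasing sequence $(\Omega_n)$ is minimal, since
every element of $\Omega_{n + 1}$ contains the word $w$ chosen at step $n.$
For fixed $N,$ some interval of length $N$ contains at most $N / 2$ points of $P_n.$
So the last assertion holds with $\Omega_n$ in place of $X_0.$
Pass to a subsequence along which $F$ is constant and $x$ converges.
\end{proof}

\begin{thm}\label{TEx}
There is a minimal homeomorphism $h$ of $X = X_0 \times \T^{\infty}$ such that
$A = C^* (\Z, X, h)$ has stable rank one and real rank one, although
$\rho (K_0 (A))$ is dense in $\Aff (T (A)).$
\end{thm}

\begin{proof}
Starting with the shift $h_0$ on $X_0,$ define $X_j = X_{j - 1} \times \T$ and
\[
h_j (x, \omega) = (h_{j - 1} (x), \, c_j (x) \omega),
\quad \text{with} \quad c_j = \lambda_j e^{2 \pi i f_j}.
\]
Here $f_j \in C (X_{j - 1}, \R),$ and $\lambda_j \in \T$ satisfies
$| \lambda_j - 1 | < 1 / j.$
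Such a skew product over a minimal system is minimal unless some nonzero power of
$c_j$ is a coboundary~\cite{Pa}. Since $h_{j - 1}$ has only countably many
continuous eigenvalues, this excludes only countably many values of $\lambda_j.$
So we can make every $h_j$ minimal, and then the inverse limit $(X, h)$ is minimal.
By a diagonal enumeration, we choose the $f_j$ so that every tail of the sequence
$(f_j)$ is dense in $C (X, \R).$
On $X,$ the function $c_j$ is the coboundary of the $j$th circle coordinate.
So the dense range condition holds, by Lemma~\ref{Dense}.
The stable rank is one by~\cite{AL}.

Define $c \colon X \to SU (2)$ by $c (x, \omega) = \exp (\pi i x_0).$
This cocycle is null homotopic. By Theorem~\ref{TM}, it remains to show that
$\kappa (c) > 0.$
Suppose that $\kappa (c) < \ep.$ Choose $n$ and $g \in C (X, U (n))$ with
\begin{equation}\label{Eq:g}
n \cdot \cel \big( (g \circ h)^* (c \oplus 1_{n - 2}) g \big) < \ep.
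\end{equation}
After a small perturbation, $g$ depends only on $x_{-m}, \ldots, x_m$ and
$\omega_1, \ldots, \omega_m$ for some $m.$

Let $N$ be large, and take $F$ and $x$ from Lemma~\ref{Shift}. Remove from $F$ the
points within distance $m$ of $0$ or $N,$ so that now $| F | \geq N / 2 - 2 m - 2.$
Embed $Q = K^F$ in $X$ by using the coordinates of $x$ outside $F$ and setting all
circle coordinates equal to $1.$ For $y \in Q,$ set
\[
v (y) = c (h^{N - 1} (y)) \cdots c (h (y)) c (y) \oplus 1_{n - 2}.
\]
We estimate the exponential length of $v$ in $C (Q, M_n)$ from above and from below.

On $Q,$ the function $g$ is constant, and $g \circ h^N$ factors through a continuous
map $Q \to \T^m.$ This map lifts to $\R^m,$ because $Q$ is convex.
So $(g \circ h^N) g^*$ factors through a cube in $\R^m.$ By Lemma~\ref{Width}, it can
be written as $e^{i \varphi} G,$ with $\varphi \in C (Q, \R),$ $\det (G) = 1,$ and
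$\cel (G) < L (m, n).$
Multiplying $N$ translates of the cocycle in~(\ref{Eq:g}) shows that
$\ell (v, \, e^{i \varphi} G) < N \ep / n.$
Take determinants. Since $\det (v) = 1$ and $Q$ is connected, $n \varphi$ is within
$N \ep$ of a constant. Therefore
\begin{equation}\label{Eq:Up}
\cel (v) < L, \quad \text{where} \quad L = \frac{2 N \ep}{n} + L (m, n) + \pi.
\end{equation}

Now let $S = (\partial K)^F,$ which is a product of two dimensional spheres.
For $j \in F,$ the formula $p_j (s) = \frac{1}{2} (1 + s_j)$ defines the Bott
projection of the $j$th factor, and
\[
\exp (\pi i t s_j) = e^{- \pi i t} \exp (2 \pi i t p_j (s)).
\]
For $s \in S,$ the endpoints of the path $t \mapsto v (t s),$ with $t \in [0, 1],$ do
not depend on $s.$ Close it by a fixed path of length at most $\pi.$
We obtain a map from $S$ to the loop space of $U (n).$ By the displayed formula, its
class in $K^0 (S)$ under Bott periodicity is $\sum_{j \in F} [p_j]$ plus an integer.

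Let $\Gamma \colon Q \times [0, 1] \to U (n)$ be a homotopy from $1$ to $v$ which is
$L$-Lipschitz in the second variable. The map $(t, \tau) \mapsto \Gamma (t s, \tau)$
deforms the path $t \mapsto v (t s),$ with fixed endpoints and continuously in $s,$
to the reverse of $\Gamma (0, \cdot)$ followed by $\Gamma (s, \cdot).$
Our family of loops is thus homotopic to a unitary loop in $C (S, M_n)$ of length at
most $2 L + \pi.$
Parametrize this loop proportionally to arc length, and convolve it with the Jackson
kernel. We obtain a Laurent polynomial at distance less than $1$ from it, of degree
$D \leq C_1 L,$ where $C_1$ is a universal constant.
Multiplication by $z^D$ changes the class by an integer, and gives an invertible
polynomial loop of degree at most $2 D.$
The class of such a loop is that of a vector bundle over $S$ of rank at most $2 n D,$
namely the cokernel of multiplication by the loop on $H^2 (\T) \otimes \C^n$
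(see~\cite{AB}).

This bundle has the same Chern classes as $\bigoplus_{j \in F} p_j.$
In particular, its Chern class in degree $2 | F |$ is
$\prod_{j \in F} c_1 (p_j) \neq 0.$ Hence $| F | \leq 2 n D,$ and~(\ref{Eq:Up}) gives
\[
\frac{N}{2} - 2 m - 2 \leq 4 C_1 N \ep + 2 C_1 n (L (m, n) + \pi).
\]
The numbers $m$ and $n$ do not depend on $N.$ Letting $N \to \infty,$ we get
$\ep \geq 1 / (8 C_1).$ So $\kappa (c) > 0.$
\end{proof}

We close with a question. In Proposition~\ref{FinDim}, the approximating coboundaries
have the same matrix size as the given cocycle, while the proof of
Theorem~\ref{TNec} enlarges the matrices.
If $A_X$ has real rank zero, must every null homotopic $c \in C (X, U (r))$ be a
uniform limit of coboundaries in $C (X, U (r))$?

\end{document}
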